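\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\tc}{\tau_{\mathrm{cov}}}
\newcommand{\tcov}{t_{\mathrm{cov}}}
\newcommand{\thit}{t_{\mathrm{hit}}}
\newcommand{\tcom}{t_{\mathrm{com}}}
\newcommand{\trel}{t_{\mathrm{rel}}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\sL}{\mathsf L}
\newcommand{\sF}{\mathsf F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\capa}{cap}

\title{On the Gaussian structure of cover time fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

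\begin{document}
\maketitle

\begin{abstract}
When the cover time of a reversible Markov chain is concentrated, its leading order is given by the Gaussian free field. The main result of this article describes its fluctuations, with no assumption on dimension, degrees or local geometry. It applies whenever Matthews' upper bound has the correct order, and to all transitive chains with concentrated cover time. We show that every limit law of the centred and rescaled cover time is also a limit law for the maximum of a harmonic projection of the free field, perturbed by deterministic shifts and independent Gumbel variables. Consequently every such law satisfies Ehrhard's inequality: it is the law of a convex function of one standard normal variable. In particular, its distribution function is log-concave, and the only symmetric limit laws are Gaussian.
\end{abstract}

\tableofcontents

\section{Introduction}

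Let $\tc$ be the first time at which a finite Markov chain has visited all of its states, let $\tcov$ be its mean, and let $\thit$ be the largest expected hitting time. A theorem of Aldous \cite{Ald} divides the study of the law of $\tc$ into two regimes. If $\thit$ and $\tcov$ have the same order, then randomness can persist at first order. A recent example is the work of Andriopoulos, Croydon, Margarint and M\'enard \cite{ACMM} on critical random trees. If $\thit=o(\tcov)$, then $\tc/\tcov\to1$ in probability, and the distributional question concerns the fluctuations. This article is about the second regime.

The general theory there stops short of the law of the fluctuations. Ding, Lee and Peres \cite{DLP} determined $\tcov$ up to constants from the Gaussian free field. Ding \cite{Ding} and Zhai \cite{Zhai} obtained the leading constant and concentration on the scale $\sqrt{\tcov\thit}$. In the standard examples, however, the fluctuations have the much smaller order $\thit$.

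Limit laws on that scale have been proved for particular geometries. The Gumbel law appears on tori of dimension at least three \cite{Bel}, and on bounded-degree transitive graphs that satisfy a sharp diameter condition \cite{BHT}; see \cite{HK} for random regular graphs. Randomly shifted Gumbel laws appear on binary trees \cite{CLS,DRZtree} and on wired planar domains \cite{LS}. Very recently they were established for the two-dimensional torus, in the continuum by Dembo, Rosen and Zeitouni \cite{DRZ} and on the lattice by Zhou \cite{Zhou}. All of these proofs use detailed knowledge of the space.

Our goal is to show that the shape common to these answers, Gumbel noise on top of a Gaussian field, is forced by reversibility under one mild hypothesis. To the best of our knowledge, no result of this kind was known without geometric assumptions.

We first fix some notation. Let $X$ be an irreducible, reversible, continuous-time chain on a finite set $V$, started from $o\in V$. It has stationary law $\pi$ and jump rates $c(x,y)/\pi(x)$, where $c$ is symmetric. Everything depends on an index $n\to\infty$, which we usually suppress. Let $\tcom\in[\thit,2\thit]$ be the largest commute time, and set
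\[K:=\tcov/\tcom.\]
The Dirichlet form is $\cE(f)=\frac12\sum_{x,y}c(x,y)(f(x)-f(y))^2$. The \emph{zero-average free field} $\eta$ is the standard Gaussian vector of the Hilbert space $(\{f:\pi(f)=0\},\cE)$. For non-empty $A\subseteq V$, let $\xi_A$ be its orthogonal projection onto the functions that are harmonic off $A$. Equivalently, $\xi_A$ is the harmonic extension of $\eta|_A$, recentred to have $\pi$-mean zero.

By a \emph{decorated maximum} we mean a random variable
\[
\Xi=\max_{i}\left(\xi_A(x_i)+\psi_i+\beta_i^{-1}\mathcal G_i\right).
\]
Here $i$ ranges over a finite set, the parameters $x_i\in V$, $\psi_i\in\mathbb R$ and $\beta_i>0$ are deterministic, and the $\mathcal G_i$ are standard Gumbel variables, independent of each other and of $\eta$. Thus
\begin{equation}\label{chaos}
P(\Xi\le b)=E\exp\Big(-\sum_i e^{\beta_i(\xi_A(x_i)+\psi_i-b)}\Big).
\end{equation}
When the $\beta_i$ are equal, this is a Gumbel law shifted by the logarithm of a discrete Gaussian multiplicative chaos.

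Our hypothesis says that the last vertex to be visited is not exceptionally easy to hit. Write $\mu$ for the law of $X_{\tc}$.

\begin{assumption}\label{ass}
We have $K\to\infty$, and $\mu\{x:E_\pi\tau_x\ge K^{-\delta}\tcom\}\to1$ for every $\delta>0$, where $\tau_x$ is the hitting time of $x$.
\end{assumption}

Matthews \cite{Mat} proved that $\tcov\le\thit(1+\log|V|)$. Assumption \ref{ass} holds whenever this bound has the correct order and $|V|\to\infty$, which is the class called Type 1 by Abe \cite{Abe}. It also holds for every transitive sequence with $K\to\infty$. See the examples below.

\begin{theorem}\label{main}
Suppose Assumption \ref{ass} holds, and that $(\tc-a_n)/w_n$ converges in law to a non-constant random variable $Y$, for some $a_n\in\mathbb R$ and $w_n>0$.
\begin{enumerate}
\item[(a)] There are decorated maxima $\Xi_n$ such that $(\frac12\Xi_n^2-a_n)/w_n$ converges in law to $Y$.
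\item[(b)] There is a convex non-decreasing function $f$ such that $Y$ has the law of $f(Z)$, where $Z$ is standard normal. Equivalently, $y\mapsto\Phi^{-1}(P(Y\le y))$ is concave, where $\Phi$ is the distribution function of $Z$.
\end{enumerate}
\end{theorem}

The concavity in (b) characterises the laws of suprema of Gaussian processes; see Ehrhard \cite{Ehr} and Bobkov \cite{Bob}. So the link between cover times and Gaussian maxima extends from the mean to the fluctuations. It excludes, for example, lattice, uniform, logistic and Cauchy limits.

\begin{corollary}\label{cor}
In the setting of Theorem \ref{main}, the distribution function of $Y$ is log-concave. The law of $Y$ is absolutely continuous, apart from a possible atom at the bottom of its support. There are $c,C>0$ such that $P(Y\le-y)\le e^{-cy^2}$ and $P(Y\ge y)\ge e^{-Cy^2}$ for large $y$. If $Y$ is symmetric about some point, then it is Gaussian.
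\end{corollary}

Most of the work concerns fluctuations of order close to $\thit$. In that case we obtain a uniform approximation, without assuming that a limit exists.

\begin{theorem}\label{narrow}
Suppose Assumption \ref{ass} holds, and that the median $u_0$ of $\tc$ satisfies
\begin{equation}\label{window}
P\left(|\tc-u_0|\le K^{\delta}\tcom\right)\to1\qquad\text{for every }\delta>0.
\end{equation}
Then there are decorated maxima $\Xi_n$, built on sets $A$ with $\log|A|\le K^{o(1)}$, such that
\[\sup_{b\in\mathbb R}\left|P\left(\sqrt{2\tc}\le b\right)-P(\Xi_n\le b)\right|\to0.\]
\end{theorem}

Let us describe the proof. In \cite{ACMM}, one conditions on the local times along a finite skeleton, and the remaining subtrees become independent. A general graph has no such skeleton, so we construct an approximate one. We choose a set $A$ adapted to $\mu$, and replace the trajectory by a Poisson cloud of excursions from $A$ whose boundary values are exactly Gaussian. The obstacle is a parity constraint on the numbers of excursions, which we show has a negligible effect on covering. With two nested choices of $A$, most of $V$ then splits into cells that are nearly independent given the field. If the coarse field has large variance on a cell, we may freeze the level at which that cell is covered. If it has small variance, holes in the cell are locally rare, and we prove a Poisson approximation whose intensity is a mixture of exponentials.

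Several ingredients come from earlier work. We use the isomorphism theorems of \cite{EKMRS,LeJ,Lupu,LST} and the excursion clouds of \cite{ALS}. The parity constraint is the one in the random current description of loop soups \cite{Wer}. Sprinkling, and detecting small values of an independent free field, were used for cover times by Ding \cite{Ding}. A time-averaged Gaussian comparison appears in \cite{Zhou}. Our Poisson approximation adapts the Boppana--Spencer proof of Janson's inequality \cite{BS}.

The claims in the following examples are checked in Section \ref{sec:last}. There we also explain why Theorem \ref{main} applies to discrete-time simple random walks.

\begin{description}
\item[Example 1: Chains for which Matthews' bound is nearly sharp.] Assumption \ref{ass} holds if $|V|\to\infty$ and $\tcov\ge\thit(\log|V|)^{1-o(1)}$. This includes tori in every dimension $d\ge2$ and regular trees. By Feige's lower bound \cite{Fei}, it also includes every sequence of graphs with $\thit=O(|V|)$.
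\item[Example 2: Transitive chains.] Assumption \ref{ass} holds for all transitive chains with $\thit=o(\tcov)$, whatever their degrees and weights.
\item[Example 3: Free field maxima as limit laws.] Fix any finite reversible chain with at least two states, with zero-average field $\eta_0$, and any function $\psi$ on its states. Then $\max_x(\eta_0(x)+\psi(x))$ occurs as $Y$ in Theorem \ref{main}. So the Gaussian term in \eqref{chaos} is needed.
\end{description}

The parameters in \eqref{chaos} are not explicit, and we do not prove tightness or convergence for any particular sequence. The following questions are not settled here.
\begin{description}
\item[Problem 1.] Can Assumption \ref{ass} be replaced by $K\to\infty$ alone? Our proof gives this when $w_n/(\tcom(\log K)^5)\to\infty$.
\item[Problem 2.] On transitive graphs, do $\tc$ and $\frac12(\max\eta)^2$ always have the same fluctuations about their medians?
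\item[Problem 3.] Does the concavity in Theorem \ref{main}(b) hold for the cover time of the Brownian continuum random tree studied in \cite{ACMM}?
\end{description}

Section \ref{sec:cloud} introduces excursion clouds. Section \ref{sec:coarse} compares $\tc$ with the free field up to a polylogarithmic error. Section \ref{sec:pin} replaces the trajectory by a cloud, and Section \ref{sec:rare} contains the Poisson approximation. Theorem \ref{narrow} is proved in Section \ref{sec:proof}, and the remaining statements in Section \ref{sec:last}. Constants $c,C$ may vary between occurrences, and $n$ is always taken large. We write `whp' for `with probability tending to one'.

\section{Poisson clouds of excursions}\label{sec:cloud}

This section sets out the potential theory that we need, and proves two comparison lemmas.

\subsection{Definitions and basic properties}

We rescale time so that $\tcom=1$; the class of variables $\frac12\Xi^2$ rescales in the same way. Then $\tcov=K$, all effective resistances are at most one, and $|f(x)-f(y)|^2\le\cE(f)$. Define $m:=\sqrt{2u_0}$. By \cite{Ald}, $m^2\sim2K$. Let $\tau_D$ be the hitting time of $D\subseteq V$, and let $\tc(D):=\max_{x\in D}\tau_x$.

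Local times and the transition density $p_u(x,y)$ are taken with respect to $\pi$. For non-empty $A$, let $G_A\le1$ be the Green function of the chain killed on $A$. Let $e_D$ be the equilibrium measure of $D\subseteq V\setminus A$, and $\capa(D)$ its mass. Then
\begin{equation}\label{green}
P_x(\tau_D<\tau_A)=\sum_yG_A(x,y)e_D(y),\qquad G_A(x,z)\ge\frac{G_A(x,y)G_A(y,z)}{G_A(y,y)}.
\end{equation}
In particular, $\{y:G_A(x,y)\ge r\}$ has capacity at most $1/r$. These facts remain true with additional killing at a constant rate. When a measure appears as an argument of a Green function, that argument is integrated.

Let $\alpha_i$ be the positive eigenvalues of minus the generator, with $\cE$-orthonormal eigenfunctions $f_i$, and let $\trel:=\max_i\alpha_i^{-1}$. If $\Gamma$ is the covariance of $\eta$, then
\begin{equation}\label{spec}
\Gamma(x,y)=\sum_if_i(x)f_i(y),\qquad p_u(x,y)=1+\sum_i\alpha_ie^{-\alpha_iu}f_i(x)f_i(y).
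\end{equation}
Moreover $\Gamma(x,x)=E_\pi\tau_x\le1$, and so $\sum_i\alpha_i^{-1}\le1$; see \cite{AF}. Write $\eta^A$ for the centred Gaussian field with covariance $G_A$, and $\eta^o:=\eta^{\{o\}}$. Orthogonal decomposition gives
\begin{equation}\label{decomp}
\eta=\xi_A+\eta^A-\pi(\eta^A),\qquad\text{with $\xi_A$ and $\eta^A$ independent.}
\end{equation}

Let $\varphi>0$ be harmonic off $A$. The \emph{cloud} $\Pi_\varphi$ is the Poisson process of paths with intensity
\[\nu_\varphi(\cdot):=\frac12\sum_{a\in A}\sum_y\varphi(a)c(a,y)E_y\left[\varphi(X_{\tau_A});\,(X_u)_{u<\tau_A}\in\cdot\right].\]
Each path remembers its two endpoints in $A$, and $\nu_\varphi$ is invariant under time reversal. If $A=\{o\}$ and $\varphi$ is a constant $a$, then $\Pi_\varphi$ consists of the excursions of $X$ up to local time $a^2/2$ at $o$. A \emph{hole} is a vertex that no path visits. For $D\subseteq V\setminus A$, let $F_A(D;\varphi)$ be the probability that $D$ contains no hole.

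The \emph{total time} $S(\Pi_\varphi)$ is the sum of the durations of the paths plus $\frac12\sum_{a\in A}\pi(a)\varphi(a)^2$. The Markov property and Campbell's formula give
\begin{equation}\label{moments}
\nu_\varphi(\text{hit }x)=\frac{\varphi(x)^2}{2G_A(x,x)},\qquad ES(\Pi_\varphi)=\tfrac12\pi(\varphi^2),\qquad\Var S(\Pi_\varphi)\le\|\varphi\|_\infty^2G_A(\pi,\pi).
\end{equation}
Call $\varphi$ \emph{admissible} if its values lie in $[m/4,4m]$. In that case, time reversal and the Markov property at the first visit to $x$ yield
\begin{equation}\label{overlap}
\nu_\varphi(\text{hit }D)\le CK\capa(D),\qquad\nu_\varphi(\text{hit $x$ and $D$})\le CK\,\frac{P_x(\tau_D<\tau_A)}{G_A(x,x)}.
\end{equation}

\subsection{Comparison and decoupling}

Our first lemma holds for any Poisson process of paths. Throughout, we fix an order on $V$.

\begin{lemma}\label{harris}
Let $U$ be the set of holes of a Poisson process of paths with finite intensity $\nu$, and let $F(D):=P(U\cap D=\emptyset)$.
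\begin{enumerate}
\item[(a)] Suppose we remove a part of $\nu$ that gives mass at most $\eps$ to the paths through $y$, for each $y\in D$. Then $1-F(D)$ increases by a factor of at most $e^\eps$.
\item[(b)] Suppose $\nu(\text{hit $x$ and $y$})\le\eps$ for all $y\in D$. Then, for every increasing event $E$,
\[P(U\cap D\ne\emptyset\mid x\in U,\,E)\le e^\eps(1-F(D)).\]
\item[(c)] Suppose $\nu(\text{hit $x$ and $y$})\le\eps\le1$ whenever $x$ and $y$ lie in different sets among $D_1,\dots,D_M$. Then $0\le F(\bigcup_iD_i)-\prod_iF(D_i)\le2M\eps$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take the first hole in $D$ of the reduced process. The removed paths miss it with probability at least $e^{-\eps}$.

For (b), conditioning on $x\in U$ just removes the paths through $x$. Harris' inequality \cite[Theorem 20.4]{LP} lets us drop the conditioning on $E$, and then (a) applies.

For (c), the lower bound is Harris' inequality. To get the upper bound for two sets, apply (b) to the event that $x$ is the first hole of $D_1$, and sum over $x$. This shows that both sets contain holes with probability at most $e^\eps(1-F(D_1))(1-F(D_2))$. Hence the covariance of the two covering events is at most $e^\eps-1\le2\eps$. Now use induction on $M$.
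\end{proof}

The next lemma shows that only the values of $\varphi$ on the target set matter.

\begin{lemma}\label{mono}
If $\varphi\le\varphi'$ on $D$, then $F_A(D;\varphi)\le F_A(D;\varphi')$. If $\varphi,\varphi'$ are admissible, and $|\varphi-\varphi'|\le h$ and $G_A(x,x)\ge\rho$ on $D$, then
\[1-F_A(D;\varphi)\le e^{Cmh/\rho}\left(1-F_A(D;\varphi')\right),\qquad|F_A(D;\varphi)-F_A(D;\varphi')|\le Cmh/\rho.\]
\end{lemma}
\begin{proof}
Let $U$ be the set of holes in $D$. On $\{U\neq\emptyset\}$, define
\[\chi(y):=E_y[\varphi(X_{\tau_A});\,\tc(U)<\tau_A].\]
Write $\Delta f(x)=\sum_yc(x,y)(f(y)-f(x))$. Then $\chi=0$ on $A$, $\Delta\chi\le0$ on $U$, and $\Delta\chi=0$ off $A\cup U$. Let $f$ be harmonic off $A$. By the Poisson differentiation formula \cite[Chapter 19]{LP} and time reversal, the derivative of $F_A(D;\cdot)$ in the direction $f$ is
\[E\Big[\sum_{a\in A}f(a)\Delta\chi(a);\,U\ne\emptyset\Big]=-E\Big[\sum_{x\in U}f(x)\Delta\chi(x)\Big].\]
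The equality holds because $\sum f\Delta\chi=\sum\chi\Delta f=0$. The right-hand side is non-negative if $f\ge0$ on $D$. Linear interpolation gives the first claim.

For the second, note that $\varphi'\le(1+4h/m)\varphi$ on $D$, and that we may assume $h\le4m$. Apply the first claim, Lemma \ref{harris}(a) and \eqref{moments}. Exchanging $\varphi$ and $\varphi'$ gives the last inequality.
\end{proof}

\section{A first comparison with the free field}\label{sec:coarse}

In this section we assume only that $K\to\infty$. Set $\lambda:=\log K$ and $M_D:=\max(0,\max_D\eta)$.

\begin{proposition}\label{coarse}
Uniformly in $D\subseteq V$ and $u\in[K/2,2K]$,
\[P\left(\tfrac12M_D^2\le u-2\lambda^5\right)-o(1)\le P(\tc(D)\le u)\le P\left(\tfrac12M_D^2\le u+2\lambda^5\right)+o(1).\]
\end{proposition}

For $a\geq0$, let $\sL^a$ be the local time field of $X$ when the local time at $o$ reaches $a^2/2$. We use the signed Ray--Knight theorem; see \cite{Lupu} and \cite[Section 2.5]{LST}. It provides a copy $\eta'$ of $\eta^o$, independent of $X$, and a coupling in which
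\begin{equation}\label{RK}
\sL^a+\tfrac12(\eta')^2=\tfrac12(a+\eta^o)^2,\qquad a+\eta^o>0\text{ on }\{\sL^a>0\}.
\end{equation}
Put $\gamma(D):=E\max_D\eta^o$. For $\ell\ge0$, we have
\begin{align}
\ell\le\gamma(D)-\lambda\quad&\Longrightarrow\quad P(\sL^\ell\text{ covers }D)\le e^{-\lambda^2/2},\label{alpha}\\
P(\sL^\ell\text{ does not cover }D)\ge1/K\quad&\Longrightarrow\quad\gamma(D)\ge\ell-\lambda.\label{beta}
\end{align}
The first implication follows from \eqref{RK} and Gaussian concentration. For the second, $|\eta'|\le1$ at the first hole with conditional probability at least $1/2$. Hence $P(\min_D\eta^o\le1-\ell)\ge1/(2K)$, and concentration applies again.

We begin by showing that the field comes very close to zero on any set for which $\gamma$ is moderately large.

\begin{lemma}\label{detect}
Uniformly over $D$ with $\gamma(D)\ge15\lambda^2$, we have $\min_D|\eta^o|\le1/K$ whp.
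\end{lemma}
\begin{proof}
Suppose $\gamma(H)\ge5\lambda$ and $|a|\le3\lambda$, and let $H':=\{x\in H:|a+\eta^o(x)|\le\lambda\}$. We claim that
\begin{equation}\label{step}
P\left(H'\ne\emptyset,\ \gamma(H')\ge\gamma(H)-5\lambda\right)\ge1-6e^{-\lambda^2/2}.
\end{equation}
By symmetry we may take $a\ge0$. Use the coupling \eqref{RK}, and take an independent $\sL^\ell$ with $\ell=\gamma(H)-4\lambda$. The sum $\sL^a+\sL^\ell$ has the law of $\sL^{\ell'}$ with $\ell'=(a^2+\ell^2)^{1/2}\le\gamma(H)-\lambda$. By \eqref{alpha}, it has a hole in $H$ except with probability $e^{-\lambda^2/2}$. The first such hole is independent of $\eta'$, and lies in $H'$ if $|\eta'|\le\lambda$ there. So $\sL^\ell$ covers $H'$ with probability at most $3e^{-\lambda^2/2}$. Markov's inequality and \eqref{beta} give \eqref{step}.

Now write $\eta^o=\sum_{i=1}^{I}\kappa_i\eta_i$, where $I=\lceil2\lambda\rceil$, the $\eta_i$ are independent copies of $\eta^o$, $\kappa_{i+1}=\kappa_i/2$ and $\sum_i\kappa_i^2=1$. Let $s_i$ be the $i$th partial sum. We construct sets $D=D_0\supseteq D_1\supseteq\cdots$ such that $|s_i|\le2\lambda\kappa_i$ on $D_i$ for $i\ge1$.

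On $D_i$, the ratio $s_i/\kappa_{i+1}$ is within $\lambda$ of some $a\in\{\pm\lambda,\pm3\lambda\}$. This splits $D_i$ into four parts. By concentration, one part $H$ has $\gamma(H)\ge\gamma(D_i)-2$. Let $D_{i+1}$ be the corresponding set $H'$, formed with $\eta_{i+1}$. By \eqref{step}, whp each step lowers $\gamma$ by at most $6\lambda$. Then $D_I$ is non-empty, and $|\eta^o|\le2\lambda\kappa_I\le1/K$ on it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{coarse}]
Set $h=\lambda^5$, and let $I\subseteq[K/3,3K]$ be an interval of length $h/2$. Take \eqref{RK} with $a=\sqrt{2t}$, and integrate its law over $t\in[K/8,8K]$ against $dt/|I|$. Call the resulting measure $\mathbf M$.

The real time elapsed is $S=\pi(\sL^a)$. As a function of $t$, this is a subordinator with mean $t$ and variance at most $2t$. Also, $o$ is hit from any state in mean time at most one. Since $|I|\to\infty$, the local time gained at $o$ during $I$, divided by $|I|$, tends to one in $L^1$. Therefore, uniformly over events $E$ of the trajectory,
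\[\mathbf M(E,\,S\in I)=P(E)+o(1).\]

Write $a+\eta^o=b+\eta$, where $b=a+\pi(\eta^o)$. Changing variables from $t$ to $b$ shows that $\mathbf M(\eta\in\cdot,\,b^2/2\in I)$ is within $o(1)$ of the law of $\eta$ in total variation. The set $\{b\le0\}$ has mass $o(1)$. Integrating \eqref{RK} against $\pi$ gives
\[S-\tfrac12b^2=\tfrac12\pi(\eta^2)-\tfrac12\pi((\eta')^2),\]
whose modulus exceeds $\lambda^3$ with probability at most $Ce^{-c\lambda^3}$. Thus $\{S\in I\}$ and $\{b^2/2\in I\}$ differ by a set of $\mathbf M$-mass $o(1)$.

For the upper bound, take $I=[u,u+h/2]$. If $\tc(D)\le u$ and $S\in I$, then $b+\eta>0$ on $D$. The bound follows, since $-\eta$ has the law of $\eta$.

For the lower bound, take $I=[u-h,u-h/2]$. Whp the local time at $o$ grows by more than $h/4$ during $[u-h/2,u]$. So, up to mass $o(1)$, on $\{\tc(D)>u,\,S\in I\}$ the set $U$ of holes of $\sL^a$ in $D$ is not covered by the next $h/4$ units of local time. By the Markov property and \eqref{beta}, we then have $\gamma(U)\ge\sqrt{h/2}-\lambda\ge15\lambda^2$, again up to mass $o(1)$. Apply Lemma \ref{detect} to $U$ and the independent field $\eta'$. It gives $\min_D|b+\eta|\le1/K$. Hence
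\[P(\tc(D)>u)\le P\left(M_D\ge\sqrt{2(u-h)}-1/K\right)+o(1),\]
which implies the lower bound.
\end{proof}

\section{Clouds with Gaussian boundary values}\label{sec:pin}

From here to the end of Section \ref{sec:proof}, we work under the hypotheses of Theorem \ref{narrow}. We will express the law of $\tc$ through clouds, with an error smaller than the fluctuations (Propositions \ref{mart} and \ref{real}). Fix a large integer $k$, on which error terms may depend, and set
\begin{gather*}
\delta:=10^{-4}k^{-2},\qquad Q_j:=K^{10\delta j},\qquad N_j:=e^{3Q_j}\qquad(1\le j\le k),\\
\rho:=\tfrac12K^{-\delta},\qquad h_0:=K^{-1/2+\delta},\qquad\sigma_*:=K^{-1/2+1/200},\\
s_0:=K^{-2/5},\qquad s_1:=K^{-1/3},\qquad s:=K^{-1/5}.
\end{gather*}
Note that $Q_k\le K^{1/1000}$, and that $e^{-Q_1}$ is smaller than every power of $1/K$.

\subsection{Mixing and the choice of pinned sets}

We first observe that small fluctuations force rapid mixing. (See \cite{Her} for related links between the spectral gap and concentration of the cover time.)

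\begin{lemma}\label{mix}
We have $\trel\le4h_0$, and $|p_u(x,y)-1|\le\exp(-K^{1/20})$ for all $u\ge s_0/2$.
\end{lemma}
\begin{proof}
By \eqref{window} and Proposition \ref{coarse}, $|\max\eta-m|\le h_0$ whp. If $\pi(f)=0$ and $\cE(f)\le1$, the Cameron--Martin formula shows that the same holds for $\eta\pm f$. So $|f|\le2h_0$ at the maximiser of $\eta$, whp.

Apply this to the eigenfunction $f_i$ with the smallest $\alpha_i$, and to $|f_i|-\pi(|f_i|)$. We obtain $\pi(|f_i|)\le4h_0$. Since $|f_i|\le1$, it follows that $\trel=\pi(f_i^2)\le4h_0$. The second claim follows from \eqref{spec}.
\end{proof}

Next we choose sets $\{o\}\subseteq A_1\subseteq\dots\subseteq A_k$ with
\begin{equation}\label{pins}
|A_j|\le N_j,\qquad\max_zG_{A_j}(z,\mu+\pi)\le e^{-Q_j}.
\end{equation}
This can be done greedily. Adding $z$ to $A$ lowers $G_A(\mu+\pi,\mu+\pi)\le4$ by $G_A(z,\mu+\pi)^2/G_A(z,z)$. So at most $4e^{2Q_j}$ points are added in reaching the $j$th bound.

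Write $\xi_j:=\xi_{A_j}$. Each of the fields $\xi_j$ and $\xi_j-\xi_{j-1}$ has the form $\langle\mathbf Z,\Theta(x)\rangle$. Here $\mathbf Z$ is a standard Gaussian vector, and $\Theta$ has at most $N_j$ coordinates, each of energy one. The next lemma shows that such a field takes few essentially different values.

\begin{lemma}\label{pack}
For $r\le1$, an $r$-separated subset of $\Theta(V)$ has at most $4N_j/r^2$ points.
\end{lemma}
\begin{proof}
Suppose the points are $\Theta(x_1),\dots,\Theta(x_M)$ with $M\ge2$. Each function $\chi_i:=(r/2-|\Theta-\Theta(x_i)|)_+$ takes both of the values $r/2$ and $0$, so $\cE(\chi_i)\ge r^2/4$. The balls defining these functions are disjoint, which gives $\sum_i(\chi_i(x)-\chi_i(y))^2\le|\Theta(x)-\Theta(y)|^2$. Hence $\sum_i\cE(\chi_i)\le N_j$.
\end{proof}

Take $r=N_j^{-2}$, and note that $|\mathbf Z|\le N_j$ whp. On that event, the field on any given set $D$ is determined to within $1/N_j$ by its values at $4N_j^5$ or fewer fixed points of $D$. In particular, if its variance on $D$ is at most $\sigma^2$, where $\sigma\ge1/K$, then
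\begin{equation}\label{sup}
\max_{x\in D}|\langle\mathbf Z,\Theta(x)\rangle|\le6\sigma\sqrt{Q_j}\qquad\text{whp}.
\end{equation}

Let $g(x,y):=\int_0^\infty e^{-u/s}p_u(x,y)\,du\le2$ be the Green function with killing at rate $1/s$. Let $g_A\le G_A$ be its version with killing on $A$ as well. Define
\[W:=\{x:\Gamma(x,x)\ge K^{-\delta},\ \Var\xi_k(x)\le\sigma_*^2\}.\]

\begin{lemma}\label{far}
We have $\mu(W)\to1$. For $x\in W$ and $a\in A_k$, we have $g(a,x)\le2s$ and $g_{A_k}(x,x)\ge\rho$.
\end{lemma}
\begin{proof}
Let $H=\{x:\Var\xi_k(x)>\sigma_*^2\}$. If $X_{\tc}\in H$, then $\tc(H)=\tc$. So \eqref{window} and Proposition \ref{coarse} give
\[\mu(H)\le P(|M_H-m|\le h_0)+o(1).\]
By \eqref{decomp} and the preceding discussion, $\max_H\eta$ is whp within $1/N_k$ of $\max_i(\xi_k(x_i)+y_i)$. Here there are at most $4N_k^5$ points $x_i\in H$, and $(y_i)$ is independent of $\xi_k$.

Nazarov's inequality \cite[Theorem 1]{CCK} concerns the maximum of $M$ jointly Gaussian variables with arbitrary means and variances at least $\sigma^2$. It states that this maximum lies in a given interval of length $h$ with probability at most $h(\sqrt{2\log M}+2)/\sigma$. Conditioning on $(y_i)$, we obtain $\mu(H)\le Ch_0\sqrt{Q_k}/\sigma_*+o(1)\to0$. With Assumption \ref{ass}, this proves the first claim.

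By \eqref{decomp}, the field $\eta-\xi_k$ has variance $G_{A_k}(\pi,\pi)$ on $A_k$. Hence $|\Gamma(a,x)|\le\sigma_*+e^{-Q_k/2}$. From \eqref{spec}, $|g-s-\Gamma|\le\trel/s=o(s)$. It follows that $g(a,x)\le2s$, and then that $g_{A_k}(x,x)\ge g(x,x)-2s\ge\rho$.
\end{proof}

\subsection{Removing the parity constraint}

We use the loop soup of intensity $1/2$, including one-point loops; see \cite{LeJ} and \cite[Section 2.1]{LST}. Its loops of duration $u$ are bridges of the chain, rooted at $x$ with intensity $\frac12\pi(x)p_u(x,x)\,du/u$. Killing at rate $\kappa$ multiplies this intensity by $e^{-\kappa u}$. We need two standard facts, valid for any killed chain with Green function $G$.

First, the loops through $a$ have total local time at $a$ equal to $G(a,a)$ times a $\mathrm{Gamma}(1/2)$ variable. Given this local time, their excursions from $a$ form the usual Poisson process. Second, the loops that meet both $x$ and $A$ have total intensity $\frac12\log(G(x,x)/G'(x,x))$, where $G'$ has additional killing on $A$.

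For a collection of loops, $S(\cdot)$ denotes total duration.

\begin{lemma}\label{parity}
Let $o\in B\subseteq A\subseteq A_k$ and $D\subseteq W$. Let $\varphi$ be harmonic off $B$, with values in $[m/2,2m]$. Let $\cL$ be the loops of an independent soup that meet $A$ and avoid $B$, and let $\zeta$ be the harmonic extension of $\eta^B|_A$. Suppose $f$ is the Fourier transform of a complex measure on $[-K^{1/10},K^{1/10}]$ of total variation at most $K$. Then
\[E\left[f(S(\Pi_\varphi)+S(\cL));\ \Pi_\varphi\cup\cL\text{ covers }D\right]=E\left[f(S(\Pi_{\varphi+\zeta}));\ \Pi_{\varphi+\zeta}\text{ covers }D\right]+O(K^{-10}).\]
The cloud on the left has boundary $B$, and the cloud on the right has boundary $A$.
\end{lemma}

Here and below, a cloud with random boundary values is taken to be empty if those values are not admissible. This has probability at most $e^{-cK}$.

\begin{proof}
We add the points of $A\setminus B$ to the boundary one at a time, each time absorbing the loops through the new point. The loops not yet absorbed stay in the configuration as an independent collection. Outside an event of probability $e^{-cK}$, all intermediate boundary values are admissible. Since there are at most $N_k$ steps, it is enough to show that one step has error at most $CKe^{-J'/2}$, where $J':=K^{1/50}$.

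\emph{The exact law after one step.} Let $B$ and $\varphi$ be the current boundary and boundary values. Let $a$ be the new point, and $R=G_B(a,a)$. The number $N'$ of paths through $a$ is Poisson with mean $\varphi(a)^2/(2R)$. Each of these paths consists of two independent \emph{legs} between $a$ and $B$, an exponential local time of mean $R$ at $a$, and the associated excursions from $a$ to itself.

After adding the loops through $a$, the local time there is $v^2/2=R\cdot\mathrm{Gamma}(N'+1/2)$. This is the Poisson mixture representation of a non-central chi-square law. So $v$ has the law of $|\varphi(a)+\eta^B(a)|$. By Bayes' formula and the identity $j!\,\Gamma_{\mathrm{Euler}}(j+\frac12)=\sqrt\pi\,4^{-j}(2j)!$, given $v$ the number of legs is Poisson with mean $J=v\varphi(a)/R\ge cK$, conditioned to be even.

The cloud with boundary $B\cup\{a\}$ and value $v$ at $a$ has exactly the same description, without this conditioning. In that cloud, let $N$ be the number of legs, and let $\Psi$ be the quantity whose expectation we are taking. Then
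\[E[\Psi\mid N\text{ even}]=\frac{E\Psi+E[(-1)^N\Psi]}{1+e^{-2J}}.\]
It remains to prove that $|E[(-1)^N\Psi]|\le CKe^{-J'/2}$.

\emph{Marking short legs.} Let $\varphi^s(x):=E_x[e^{-\tau_B/s}\varphi(X_{\tau_B})]$ and $\theta:=E_\pi e^{-\tau_B/s}$. The capacity of $B$ for the kernel $g$ is $\theta/s$, and so $\theta\ge s/2$. By \eqref{green} and Lemma \ref{far}, $\varphi^s\le Cm\theta$ on $W$. By Lemma \ref{mix} and the Markov property at time $s_0$, $\varphi^s(a)\ge cm\theta$.

Weighting each leg by $e^{-d/s}$, where $d$ is its duration, gives a measure of mass $v\varphi^s(a)/g_B(a,a)\ge cKs\ge J'$. We may therefore mark legs independently, with probability proportional to $e^{-d/s}$, so that the marked legs have total intensity $J'$. A marked leg is distributed as the part after the last visit to $a$ of a walk from $a$, killed at rate $1/s$, and weighted by $\varphi(X_{\tau_B})/\varphi^s(a)\le C/s$ if it survives to reach $B$.

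Condition on everything except the marked legs, and let $U\subseteq D$ be the set still to be covered. Let $e$ be its equilibrium measure for $g_B$. There are two cases.

\emph{Case 1: $e(U)\le K^{1/10}$.} The bounds on $\varphi^s$ show that a marked leg hits $U$ with probability at most $C\sum_xg_B(a,x)e(x)\le CsK^{1/10}=o(1)$. It lasts longer than $K^{-1/10}$ with probability at most $(C/s)\exp(-K^{1/10})$. So the marked legs that do neither have an intensity $\nu''$ of mass at least $J'/2$. They do not affect covering. Their number $N''$ and total duration $S''$ satisfy
\[\left|E\left[(-1)^{N''}e^{i\omega S''}\right]\right|=\exp\left(-\int(1+\cos\omega d)\,d\nu''\right)\le e^{-J'/2}\qquad\text{for }|\omega|\le K^{1/10}.\]
Condition on the other marked legs and use the Fourier representation of $f$. This gives the required bound.

\emph{Case 2: $e(U)>K^{1/10}$.} Let $T$ be the $e$-measure of the range of the killed walk. From any starting point $y$, its mean is $\sum_xe(x)g_B(y,x)/g_B(x,x)\le1/\rho$. Ordering points by their hitting times and using the Markov property gives $E_yT^j\le j!\rho^{-j}$. Thus $E_ye^{\rho T/2}\le2$, and the corresponding expectation for a marked leg is at most $C/s$.

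There are more than $10J'$ marked legs with probability at most $e^{-J'}$. So they cover $U$ with probability at most
\[e^{-J'}+(C/s)^{10J'}e^{-\rho K^{1/10}/2}\le2e^{-J'}.\]
Since $|f|\le K$, the required bound holds in this case too.
\end{proof}

For $D\subseteq W$ and $|b-m|\le h_0$, define the random variables
\[\sF_j(D,b):=F_{A_j}(D;b+\xi_j).\]

\begin{proposition}\label{mart}
Uniformly in $D$, $b$ and $j$, we have $E[\sF_k(D,b)\mid\xi_j]-\sF_j(D,b)\to0$ in $L^1$.
\end{proposition}
\begin{proof}
Apply Lemma \ref{parity} with $B=A_j$, $A=A_k$, $\varphi=b+\xi_j$ and $f=1$. By \eqref{decomp}, $\xi_k-\xi_j=\zeta-\pi(\zeta)$. The constant $\pi(\zeta)$ has variance at most $e^{-Q_j}$, so it is negligible by Lemma \ref{mono}. The loops of $\cL$ through a given $x\in W$ have intensity
\[\frac12\log\frac{G_{A_j}(x,x)}{G_{A_k}(x,x)}\le\frac{\Var\zeta(x)}{\rho}\le\frac{4\sigma_*^2}{\rho}=o(1).\]
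So whp they miss the first hole of $\Pi_\varphi$ in $D$, if there is one.
\end{proof}

\subsection{Returning to real time}

To connect the clouds with the original trajectory, we show that a few long loops cover as well as a single path of the same total duration.

\begin{lemma}\label{junction}
Let $l\le(\log K)^2$ and $d_1,\dots,d_l\ge s_1$. Independent loops with these durations cover $D\subseteq W$ with probability $P(\tc(D)\le d_1+\dots+d_l)+o(1)$, uniformly in all these choices.
\end{lemma}
\begin{proof}
Cut the trajectory into consecutive segments of durations $d_1,\dots,d_l$. For $1\le i\le I:=\lfloor K^{1/100}\rfloor$, trim time $is_0$ from both ends of each segment, and of each rooted loop. By Lemma \ref{mix}, in both models the remaining pieces are within $o(1)$ in total variation of independent stationary paths. It suffices to find one $i$ for which trimming changes both covering probabilities by $o(1)$.

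To choose $i$, take independent stationary paths of durations $d_1,\dots,d_l$ and trim them in the same way. Let $U_i$ be the set of holes in $D$, which increases with $i$. Let $Y_i$ be the list of endpoints. Call $y$ \emph{close} to $x$ if $g(y,x)\ge K^{-1/20}$. Let $E_i$ be the event that $U_i\ne\emptyset$ and every point of $U_i$ is close to a point of $Y_i$.

If $E_i$ and $E_{i'}$ both occur, with $i<i'$, then some $y\in Y_i$ and $y'\in Y_{i'}$ are close to a common point. By \eqref{green}, $g(y,y')\ge K^{-1/10}/2$. Each such pair has density at most two with respect to $\pi\otimes\pi$, and $g(\pi,\pi)=s$. Hence $P(E_i\cap E_{i'})\le Cl^2K^{-1/10}$. Bonferroni's inequality gives $\sum_iP(E_i)\le2$, so some $i$ has $P(E_i)\le2/I$.

Use this $i$ in either of the two models. Outside an event of probability $o(1)$, either the pieces cover $D$, or they leave a hole $x$ that is close to no endpoint. By Lemma \ref{far}, $x$ is not close to $o$ either. Given the pieces, the trimmed parts are at most $l$ bridges, and possibly one free path, with durations in $[s_0,s]$. Each half of a bridge has density at most two with respect to a walk from its endpoint $y$. That walk hits $x$ by time $s$ with probability at most $e\,g(y,x)/g(x,x)$. So the trimmed parts hit $x$ with probability at most $ClK^{-1/20}/\rho=o(1)$.
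\end{proof}

\begin{proposition}\label{real}
There is a deterministic $c_*=O(1/m)$ such that, uniformly in $D\subseteq W$, $|b-m|\le h_0$ and $j\le k$,
\[P\left(\sqrt{2\tc(D)}+c_*\le b\right)=E\sF_j(D,b)+o(1).\]
\end{proposition}
\begin{proof}
By Proposition \ref{mart}, we may take $j=1$. Fix a Schwartz probability density $f_0$ with Fourier transform supported in $[-1,1]$ and with $|f_0'|\le f_0$. One is obtained by convolving any Schwartz density having such a transform with $e^{-|u|}/2$. For $u_1\in[0.9K,1.1K]$, let $f(u):=K^{1/10}f_0(K^{1/10}(u-u_1))$.

Let $\Pi_a$ be the cloud with boundary $\{o\}$ and constant value $a$. Let $\cL$ be the loops that meet $A_1$ and avoid $o$, and put $S=S(\Pi_a)+S(\cL)$. We evaluate
\[\mathcal J(D):=\int_0^\infty E[f(S);\ \Pi_a\cup\cL\text{ covers }D]\,m\,da\]
in two ways. By Kac's moment bound, the $i$th cumulant of $S(\Pi_a)$ is at most $i!\,a^2/2$. By Le Jan's isomorphism, $S(\cL)$ is stochastically dominated by $\frac12\pi((\eta^o)^2)$. The resulting exponential tail bounds show that $a\notin[m/2,2m]$ contributes $o(1)$.

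\emph{First evaluation.} Apply Lemma \ref{parity}, and write $a+\zeta=b+\xi_1$ with $b=a+\pi(\zeta)$. By \eqref{moments} and \eqref{pins}, the total time of the cloud may be replaced by its mean $\frac12b^2+\frac12\pi(\xi_1^2)$. Moreover, $\Var\pi(\xi_1^2)\le2\sum_i\alpha_i^{-2}\le2\trel$. Both $\sqrt{\trel}$ and $K^{-1/10}$ are $o(\rho)$. Changing variables from $a$ to $b$ and using Lemma \ref{mono}, we obtain
\begin{equation}\label{first}
\mathcal J(D)=EF_{A_1}\left(D;\sqrt{2u_1-E\pi(\xi_1^2)}+\xi_1\right)+o(1).
\end{equation}
In particular, $\mathcal J(\emptyset)=1+o(1)$.

\emph{Second evaluation.} Multiply the measure $m\,da\,P$ by $e^{-S/K}$ and normalise it. The normalising constant has order $K$. The result is the law of the loops meeting $A_1$ in the soup with killing rate $1/K$, with the loops through $o$ cut into excursions. Indeed, $da$ is proportional to $t^{-1/2}dt$ for $t=a^2/2$, and the exponential factor supplies the killing. Writing $E'$ for expectation under this soup, we get
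\[\mathcal J(D)=E'[w(S);\ \text{the loops meeting $A_1$ cover }D]+o(1),\]
where $w\le CK^{11/10}$ is a constant multiple of $f$ and $E'w(S)=1+o(1)$.

Call a loop \emph{long} if it lasts at least $s_1$, and \emph{short} otherwise. By Lemma \ref{mix}, long loops have total intensity $O(\log K)$. Since $E_\pi\tau_{A_1}\le e^{-Q_1}$, those that avoid $A_1$ have intensity smaller than every power of $1/K$. At a cost of $o(1)$, we may therefore include all long loops, and assume that there are at most $(\log K)^2$ of them. Write $S=S_{\mathrm{long}}+S_{\mathrm{short}}$; the two terms are independent.

The short loops meeting $A_1$ satisfy
\[c_1:=E'S_{\mathrm{short}}\le\tfrac12\Big(s_1+\sum_i\alpha_i^{-1}\Big)\le1,\qquad\Var S_{\mathrm{short}}\le s_1.\]
Their durations are at most $s_1$, and $K^{1/5}s_1\to0$. The exponential formula for Poisson sums thus gives $E'\exp(K^{1/10}|S_{\mathrm{short}}-c_1|)\to1$. As $|w'|\le K^{1/10}w$, we may replace $w(S)$ by $w(S_{\mathrm{long}}+c_1)$.

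The short loops are now independent of the weight. Those that meet both $A_1$ and a given $x\in W$ have intensity at most $C\log(g(x,x)/g_{A_1}(x,x))\le Cs/\rho=o(1)$. So we may discard them. By Lemma \ref{junction},
\[\mathcal J(D)=E'\left[w(S_{\mathrm{long}}+c_1)\,P(\tc(D)\le u)\big|_{u=S_{\mathrm{long}}}\right]+o(1).\]
The weight is $o(1)$ unless $|S_{\mathrm{long}}+c_1-u_1|\le K^{-1/20}$. Hence, up to $o(1)$, $\mathcal J(D)$ lies between the two numbers $P(\tc(D)\le u_1-c_1\pm K^{-1/20})$.

By Lemma \ref{mono}, the main term in \eqref{first} is $(C/\rho)$-Lipschitz in $u_1$. Comparing the two evaluations proves the result, with $c_*=(c_1-\frac12E\pi(\xi_1^2))/m$.
\end{proof}

\section{Sets in which holes are locally rare}\label{sec:rare}

We now prove the Poisson approximation that produces the Gumbel variables. By an \emph{exponential mixture} we mean a function $\Lambda(u)=\sum_ic_ie^{-\beta_iu}$, where the sum is countable and everywhere convergent, $c_i\ge0$ and $\beta_i\in\mathbb R$.

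Let $A$ be one of the sets $A_j$, and write $G=G_A$. Let $D\subseteq W$, and let $\varphi$ be harmonic off $A$ with values in $[m/2,2m]$. Write $P_t$ for the law of the cloud with intensity $t\nu_\varphi$, $U$ for its set of holes in $D$, and $F(t):=P_t(U=\emptyset)$.

\begin{proposition}\label{rare}
Suppose $(\log K)^2\le q\le K^{1/2}$, and that $\ell>0$ satisfies $\ell^2K^2/(q\rho^2)\to0$. Put $\mathcal N(x):=\{y\in D:G(x,y)\ge e^{-10q}\}$, and assume that
\[P_{e^{-\ell}}(U\cap\mathcal N(x)\ne\emptyset)\le e^{-10q}\qquad\text{for all }x\in D.\]
Then there is an exponential mixture $\Lambda$ such that, for $|u|\le\ell$,
\[e^{-(1+\eps)\Lambda(u)}-Ce^{-q}\le F(e^u)\le e^{-(1-\eps)\Lambda(u)}+Ce^{-q},\]
where $\eps=o(1)$ does not depend on $D$ or $\varphi$.
\end{proposition}
\begin{proof}
Throughout, $t\in[e^{-\ell},4]$. Let $r:=cq\rho^2/K$ and $B_x:=\{y\in D:G(x,y)\ge r\}$, so that $x\in B_x\subseteq\mathcal N(x)$ and $\capa(B_x)\le1/r$. For a suitably small $c$, \eqref{overlap} shows that the paths through both $x$ and $y$ have intensity at most $q$ if $y\notin B_x$, and at most $e^{-9q}$ if $y\notin\mathcal N(x)$.

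Call $x$ a \emph{leader} if it is the first hole of $B_x$, and denote this event by $E_x$. Set $H(t):=\sum_xP_t(E_x)$. Let $F_{<x}$ be the probability that no point before $x$ is a hole, and $p_x$ the probability that $x$ is the first hole of $D$.

\emph{Step 1: an upper bound for $F$.} This step remains valid if we reduce the intensity, provided that the hypothesis holds with $2e^{-10q}$. Call a leader $x$ \emph{bad} if $\mathcal N(x)\setminus B_x$ contains a hole. By Lemma \ref{harris}(b),
\begin{equation}\label{bad}
P_t(x\text{ is bad}\mid E_x)\le2e^{-9q}.
\end{equation}
By the same lemma, given $E_x$ there is an earlier hole outside $\mathcal N(x)$ with probability at most $1-F_{<x}+2e^{-9q}$. So $p_x\ge P_t(E_x)(F_{<x}-e^{-8q})$. Iterating along the order gives
\begin{equation}\label{upper}
F(t)\le e^{-8q}+e^{-H(t)}.
\end{equation}

\emph{Step 2: removing paths that are likely to meet a hole.} If $F(e^\ell)<e^{-q}$, the proposition holds with $\Lambda\equiv q$. Otherwise let $t_*$ be the least $t\ge e^{-\ell}$ with $F(t)\ge e^{-q}$. By \eqref{upper}, $H(t_*)\le2q$.

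If no leader is bad, then $U$ is contained in the union of the sets $B_x$ over leaders $x$. To see this, join any hole to a leader $x$ by a decreasing sequence of holes $y_i$ with $y_{i+1}\in B_{y_i}$. If $y_{i+1}\in B_x$, then $G(x,y_i)\ge r^2\ge e^{-10q}$ by \eqref{green}. As $x$ is not bad, $y_i\in B_x$. Backward induction proves the assertion.

On that event, $\capa(U)$ is at most $1/r$ times the number of leaders. So, by \eqref{green} and \eqref{bad}, every $z\in D$ satisfies
\[E_{t_*}\left[P_z(\tau_U<\tau_A)\right]\le e^{-10q}+4qe^{-9q}+2qe^{-10q}/r\le e^{-8q}.\]
Call a path \emph{large} if its range meets $U$ with $P_{t_*}$-probability greater than $e^{-3q}$. By \eqref{overlap} and Markov's inequality, the large paths through $z$ have $\nu_\varphi$-measure at most $CK\rho^{-1}e^{-5q}\le e^{-4q}$.

Remove all large paths from the intensity. By Lemma \ref{harris}(a), this changes $F$ by $O(e^{-4q})$, and at most doubles the probability that any subset of $D$ contains a hole. From now on $P_t$, $F$ and $H$ refer to the reduced intensity $\nu$. Step 1 still applies, and gives $H(t)\le2q$ for $t\in[t_*,4]$.

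\emph{Step 3: a lower bound for $F$.} Let $t\in[t_*,e^\ell]$. Let $n_x$ be the number of paths that meet $B_x$, and let $v_x:=\nu(\text{hit }B_x)\le CK/r$. These paths determine $E_x$. Given them, $x$ can be the first hole only if the other paths cover every earlier point outside their ranges. No path is large, so an independent cloud has a hole in those ranges with probability at most $2e^{-3q}n_x$. Therefore
\[p_x\le E_t\left[F_{<x}+2e^{-3q}n_x;\ E_x\right].\]
Iterating along the order gives
\[F(t)\ge\prod_x(1-P_t(E_x))-2e^{-3q}\sum_xE_t[n_x;E_x].\]
We have $n_x\log2\le tv_x+2^{n_x}e^{-tv_x}$, and $E_t[2^{n_x}e^{-tv_x};E_x]=P_{2t}(E_x)$. So the last sum is at most $C(KH(t)/r+H(2t))\le e^q$. Since $P_t(E_x)\le2e^{-10q}$, we conclude that
\begin{equation}\label{lower}
F(t)\ge e^{-(1+o(1))H(t)}-2e^{-2q}.
\end{equation}

\emph{Step 4: the form of $H$.} Conditioning on $n_x$ gives $P_t(E_x)=e^{-tv_x}\sum_{i\ge0}c_{x,i}t^i$, with $c_{x,i}\ge0$. For $t=e^u$ and $|u|\le\ell$, we have $tv_x=(1+u)v_x+o(1)$, because $\ell^2v_x\le C\ell^2K^2/(q\rho^2)$. Thus $H(e^u)$ is $1+o(1)$ times an exponential mixture. Together with \eqref{upper} and \eqref{lower}, this proves the result for $u\ge u_*:=\log t_*$.

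If $u_*>-\ell$, then the original covering probability equals $e^{-q}$ at $t_*$. Add the term $qe^{-\beta(u-u_*)}$ to the mixture. By continuity, we can take $\beta$ so large that this term is at most $e^{-q}$ wherever that probability exceeds $2e^{-q}$. The stated bounds then hold for all $|u|\le\ell$.
\end{proof}

\section{Proof of Theorem \ref{narrow}}\label{sec:proof}

We now combine the last two sections. Let $\mathcal F$ be the distribution function of $\sqrt{2\tc}+c_*$, which is continuous. Put $L:=\lfloor k^{1/5}\rfloor$. Choose $b_1,\dots,b_{L-1}$ with $\mathcal F(b_l)=l/L$, and set $b_L:=m+h_0$. By \eqref{window}, all these points are within $h_0$ of $m$, and $\mathcal F(b_L)\to1$. We will construct a decorated maximum whose distribution function is within $4/L$ of $\mathcal F$ at each $b_l$.

\subsection{Choosing a layer}

The fields $\zeta_j:=\xi_{j+1}-\xi_j$ are independent. Hence $\sum_j\Var E[\sF_k(W,b)\mid\zeta_j]\le1$ for each $b$. Set $\sigma:=K^{-1/2+2\delta}$. The sets
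\[T_j:=\{x:\Var\xi_j(x)\le\sigma^2<\Var\xi_{j+1}(x)\}\]
are disjoint. So there is a $j<k$ with
\begin{equation}\label{layer}
\mu(T_j)+\sum_{l=1}^L\Var E[\sF_k(W,b_l)\mid\zeta_j]\le\frac{L+1}{k-1}\le3L^{-4}.
\end{equation}
Fix this $j$, and write $A=A_{j+1}$, $G=G_A$, $\zeta=\zeta_j$, $Q=Q_{j+1}$ and $q=Q/100$. Note that $N_j=e^{o(q)}$.

Let $W_2:=\{x\in W:\Var\xi_{j+1}(x)\le\sigma^2\}$. We have $m\sigma\sqrt Q/\rho=o(q)$. So Lemma \ref{mono} gives the following comparison: for admissible $\varphi$ and $D\subseteq W_2$,
\begin{equation}\label{compare}
\max_{W_2}|\varphi-m|\le C\sigma\sqrt Q\quad\Longrightarrow\quad1-F_A(D;\varphi)=e^{o(q)}\left(1-F_A(D;m)\right).
\end{equation}
For $x\in W_2$, put $\mathcal N(x):=\{y\in W_2:G(x,y)\ge e^{-10q}\}$. Call $x$ \emph{heavy} if $1-F_A(\mathcal N(x);m)\ge e^{-11q}$.

\begin{lemma}\label{heavy}
The heavy points have $\mu$-measure $o(1)$.
\end{lemma}
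\begin{proof}
Take a maximal family of heavy points whose pairwise Green functions are at most $e^{-35q}$. By \eqref{green}, $G\le e^{-15q}$ between their neighbourhoods $\mathcal N(\cdot)$. By \eqref{overlap}, Lemma \ref{harris}(c) applies to these neighbourhoods with $\eps=e^{-14q}$.

Suppose the family has at least $e^{12q}$ members, and keep $\lceil e^{12q}\rceil$ of them. By \eqref{sup} and \eqref{compare}, whp
\[\sF_{j+1}(W,b_L)\le\left(1-e^{-11q-o(q)}\right)^{e^{12q}}+4e^{-2q}=o(1).\]
This contradicts Proposition \ref{real}, by which the mean of the left-hand side tends to one. So the family has fewer than $e^{12q}$ members. By maximality, \eqref{pins} and Markov's inequality, the heavy points have measure at most $e^{12q}e^{35q}e^{-Q}=o(1)$.
\end{proof}

\subsection{Decomposition into cells}

Write $\xi_j=\langle\mathbf Z,\Theta\rangle$, as in Lemma \ref{pack}.

\begin{lemma}\label{cells}
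There is a set $W'\subseteq W\setminus T_j$, containing no heavy point, with $\mu(W')\ge1-3L^{-4}-o(1)$. It has a partition into $M=e^{o(q)}$ cells $C_1,\dots,C_M$ with the following properties.
\begin{enumerate}
\item[(a)] Whp, $\xi_j$ varies by at most $1/N_j$ on each cell.
\item[(b)] Uniformly over admissible $\varphi$, we have $F_A(W';\varphi)=\prod_iF_A(C_i;\varphi)+o(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Remove $T_j$ and the heavy points from $W$. Partition the range space of $\Theta$ by a grid of cubes of side $N_j^{-3}$. Remove every $x$ for which $\Theta(x)$ is within $N_j^{-5}$ of a face. Averaging over translations of the grid, we can arrange that these points have measure at most $2/N_j$.

Since $\Theta$ is harmonic off $A_j\subseteq A$, the process $\Theta(X_{u\wedge\tau_A})$ is a martingale. Therefore
\[\mathcal V(x):=E_x|\Theta(X_{\tau_A})-\Theta(x)|^2=\sum_zG(x,z)\sum_yc(z,y)|\Theta(y)-\Theta(z)|^2.\]
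By \eqref{pins}, $\mu(\mathcal V)\le2N_je^{-Q}$. Remove the points with $\mathcal V(x)>e^{-Q/2}$, which have measure $o(1)$. Let $W'$ be what remains, and let the cells be its non-empty intersections with the preimages of the cubes.

Images of different cells are at distance at least $N_j^{-5}$. Hence $M\le4N_j^{11}$ by Lemma \ref{pack}. Property (a) holds when $|\mathbf Z|\le N_j$. If $x$ and $y$ lie in different cells, the maximal inequality gives $P_x(\tau_y<\tau_A)\le N_j^{10}e^{-Q/2}$. So (b) follows from \eqref{overlap} and Lemma \ref{harris}(c), with $\eps=e^{-Q/3}$.
\end{proof}

Say that $C_i$ is of the \emph{first kind} if it contains a point with $\Var\xi_j>\sigma^2$, and let $x_i$ be such a point. Otherwise $C_i$ is of the \emph{second kind}, and $x_i\in C_i$ is arbitrary. Cells of the second kind lie in $W_2$, because $T_j$ has been removed. Define
\[F_i(z):=F_A\left(C_i;e^{z/m}(m+\zeta)\right),\qquad z_i(b):=b-m+\xi_j(x_i).\]
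By \eqref{sup} and Lemma \ref{cells}(a), whp we have, for every $i$ and $l$,
\[\left|e^{z_i(b_l)/m}(m+\zeta)-(b_l+\xi_{j+1})\right|\le\frac{C\sigma_*^2Q}{m}+\frac1{N_j}\le\frac1K\qquad\text{on }C_i.\]
By the monotonicity in Lemma \ref{mono}, $\prod_iF_i(z_i(b_l))$ then lies between the two products $\prod_iF_A(C_i;b_l\pm K^{-1}+\xi_{j+1})$. Apply Lemma \ref{cells}(b), and then the Lipschitz bound of Lemma \ref{mono}. This gives
\begin{equation}\label{product}
\prod_iF_i(z_i(b_l))-\sF_{j+1}(W',b_l)\to0\qquad\text{in }L^1.
\end{equation}

\subsection{Freezing the fine randomness}

We first fix $\zeta$. The difference $\sF_{j+1}(W',b_l)-\sF_{j+1}(W,b_l)$ is non-negative. By Proposition \ref{real}, its mean is at most $1-\mu(W')+o(1)\le3L^{-4}+o(1)$. Also, $E\sF_k(W,b_l)=\mathcal F(b_l)+o(1)$. Combine these facts with \eqref{layer}, \eqref{product} and Proposition \ref{mart}. The inequalities of Markov and Chebyshev show that, with probability at least $1-6L^{-2}-o(1)$,
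\begin{equation}\label{frozen}
\Big|E\Big[\prod_iF_i(z_i(b_l))\,\Big|\,\zeta\Big]-\mathcal F(b_l)\Big|\le\frac3L\qquad\text{for all }l\le L.
\end{equation}
For $l=L$, the conditional expectation is $1-o(1)$ whp, since its mean tends to one. Also, whp $|\zeta|\le m/2$ on $V$ and $|\zeta|\le6\sigma\sqrt Q$ on $W_2$. Fix a realisation of $\zeta$ with all these properties. The functions $F_i$ are now deterministic, and the law of $\xi_j$ is unchanged.

\emph{Cells of the second kind.} By \eqref{sup}, whp $|z_i(b_l)|\le7\sigma\sqrt{Q_j}$ for all such cells. Apply Proposition \ref{rare} to each of them, with $\varphi=m+\zeta$, $u=2z/m$ and $\ell=14\sigma\sqrt{Q_j}/m$. We have $\ell^2K^2/(q\rho^2)\le CK^{-4\delta}$. The rarity hypothesis follows from \eqref{compare}, because no point of the cell is heavy.

Let $\Lambda_i$ be the resulting mixtures, and let $\Lambda(b):=\sum_i\Lambda_i(2z_i(b)/m)$, summed over cells of the second kind. Since $Me^{-q}\to0$, the product of $F_i(z_i(b_l))$ over these cells differs from $e^{-\Lambda(b_l)}$ by $o(1)$ in $L^1$.

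\emph{Cells of the first kind.} Each $F_i$ is a distribution function. For these cells, take independent variables $Y_i$ with distribution functions $F_i$, independent of $\xi_j$. With $E_\xi$ denoting expectation over $\xi_j$ alone, define
\[\Psi_b(\mathbf Y):=E_\xi\left[e^{-\Lambda(b)};\ Y_i\le z_i(b)\text{ for every cell of the first kind}\right].\]
By \eqref{frozen}, $|E\Psi_{b_l}-\mathcal F(b_l)|\le3/L+o(1)$. Moreover $E\Psi_{b_L}\to1$.

We claim that $\Var\Psi_b\to0$ for $b=b_1,\dots,b_L$. Let $d_i\ge0$ be the increase in $\Psi_b$ when the $i$th constraint is dropped. The events that exactly one specified constraint fails are disjoint, so $\sum_id_i\le1$. The Gaussian variable $\xi_j(x_i)$ has density at most $1/\sigma$. Therefore
\[d_i\le P_\xi(Y_i>z_i(b))\le P_\xi(Y_i>z_i(b_L))+\frac{2h_0}{\sigma}\le1-\Psi_{b_L}+2K^{-\delta}.\]
Since $\Psi_b+d_i$ does not depend on $Y_i$, the Efron--Stein inequality \cite[Theorem 3.1]{BLM} gives
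\[\Var\Psi_b\le E\sum_id_i^2\le1-E\Psi_{b_L}+2K^{-\delta}\to0.\]
So we can fix a realisation of $\mathbf Y$ for which $|\Psi_{b_l}-\mathcal F(b_l)|\le3/L+o(1)$ for all $l$, and $\Psi_{b_L}\to1$.

\begin{proof}[Completion of the proof of Theorem \ref{narrow}]
It remains to put $\Psi_b$ in the form \eqref{chaos}. The exponent $\Lambda(b)$ is a sum of terms $ce^{-\beta z_i(b)}$. For $b\le b_L$, the terms with $\beta\le0$ sum to at most $\Lambda(b_L)$. This tends to zero in probability, because $\Psi_{b_L}\to1$. So we may delete those terms.

At a further cost of $o(1)$ at the points $b_l$, we may keep only finitely many terms. We may also replace each indicator $\mathbf 1\{Y_i\le z_i(b)\}$ by $\exp(-e^{-\beta(z_i(b)-Y_i)})$, with $\beta$ sufficiently large. Since $-\xi_j$ has the law of $\xi_j$, the resulting function of $b$ is the distribution function of a decorated maximum built on $A_j$.

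This function is within $4/L$ of $\mathcal F$ at each $b_l$. By monotonicity, it is within $5/L$ of $\mathcal F$ everywhere. Subtract $c_*$ from its shifts. Finally, $\log|A_j|\le3K^{1/(1000k)}$. Letting $k\to\infty$ sufficiently slowly proves the theorem.
\end{proof}

\section{Limit laws and examples}\label{sec:last}

In this last section we deduce Theorem \ref{main} and Corollary \ref{cor}, and check the examples. We keep the normalisation $\tcom=1$.

\begin{proof}[Proof of Theorem \ref{main}]
For (a), consider the infimum, over decorated maxima, of the L\'evy distance between $(\frac12\Xi^2-a_n)/w_n$ and $Y$. It is enough to show that every subsequence has a further subsequence along which this tends to zero. So we may assume either that $w_n/(\log K)^5\to\infty$, or that $w_n=O((\log K)^5)$.

In the first case, Proposition \ref{coarse} shows that $(\frac12M_V^2-a_n)/w_n$ converges in law to $Y$. Take $A=V$, one index for each vertex, zero shifts and sufficiently large $\beta_i$. In the second case, \eqref{window} holds, and Theorem \ref{narrow} applies.

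For (b), we use the following form of Ehrhard's inequality \cite{Ehr}. If a random variable is a convex function of a Gaussian vector, then its quantile function composed with $\Phi$ is convex. This property passes to limits in law. A Gumbel variable is a limit of normalised maxima of independent Gaussians, so it is a convex function of a standard normal variable. Hence $\Xi_n$, and also $\frac12(\Xi_n)_+^2$, is a convex function of a Gaussian vector. In both of the cases above, $\Xi_n>0$ whp. So (b) follows from (a), with $f$ equal to the quantile function of $Y$ composed with $\Phi$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The function $\log\Phi$ is increasing and concave, which gives log-concavity. The function $f$ is convex, non-decreasing and non-constant. So it has positive slope except possibly on an initial half-line, where it is constant. This gives the statement about absolute continuity. A supporting line gives $f(z)\ge az+b$ for some $a>0$ and $b\in\mathbb R$, and both tail bounds follow. If $Y$ is symmetric, then $f(z)+f(-z)$ is constant. Then $f$ is both convex and concave, and hence affine.
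\end{proof}

\begin{proof}[Verification of the examples]
In Example 1, we have $K\to\infty$ and $\log|V|\le K^{1+o(1)}$. Let $D=\{x:\Gamma(x,x)<K^{-\delta}\}$. A union bound gives $M_D^2=o(K)$ in probability. By Proposition \ref{coarse}, $\tc(D)\le K/2$ whp. Since $\tc/K\to1$, it follows that $\mu(D)\to0$.

In Example 2, $\Gamma(x,x)$ does not depend on $x$. As $\max_{x,y}\Var(\eta(x)-\eta(y))=\tcom=1$, its value is at least $1/4$.

For Example 3, keep the conductances of the given chain. Attach $\lceil e^{(n+\psi(x))^2/2}\rceil$ leaves to each state $x$, by edges of unit conductance. Give the leaves total stationary mass $o(1)$, and rescale the other masses to compensate. Commute times remain bounded, and the mean hitting time of a leaf from any other state is at least $1/2$. By Matthews' lower bound \cite{Mat}, we are in the setting of Example 1. The increments of the free field along the new edges are independent standard normal variables. Hence $\max\eta-n$ converges in law to $\max_x(\eta_0(x)+\psi(x))$. By Proposition \ref{coarse}, so does $(\tc-n^2/2)/n$.
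\end{proof}

\begin{remark}
Theorem \ref{main} also holds for discrete-time simple random walks on graphs. Coupled with the rate-one walk, the two cover times differ by order $\sqrt{\tcov}$ in probability. Since $\tcom\ge c|V|$ and $K\le1+\log|V|$, this is $o(\tcom/K)$. It remains to note that $w_n\ge K^{-1/2}\tcom$ for large $n$. Otherwise, along a subsequence, the continuous-time cover time would lie whp in an interval of length $K^{-1/3}\tcom$. Then \eqref{window} would hold, and Proposition \ref{real} would contradict the Lipschitz bound of Lemma \ref{mono}.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{Abe} Y.~Abe, Cover times for sequences of reversible Markov chains on random graphs, \emph{Kyoto J. Math.} 54 (2014).
\bibitem{Ald} D.~Aldous, Threshold limits for cover times, \emph{J. Theoret. Probab.} 4 (1991).
\bibitem{AF} D.~Aldous and J.~Fill, \emph{Reversible Markov Chains and Random Walks on Graphs}, unfinished monograph.
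\bibitem{ACMM} G.~Andriopoulos, D.~A.~Croydon, V.~Margarint and L.~M\'enard, On the cover time of Brownian motion on the Brownian continuum random tree, arXiv:2410.03922.
\bibitem{ALS} J.~Aru, T.~Lupu and A.~Sep\'ulveda, The first passage sets of the 2D Gaussian free field: convergence and isomorphisms, \emph{Comm. Math. Phys.} 375 (2020).
\bibitem{Bel} D.~Belius, Gumbel fluctuations for cover times in the discrete torus, \emph{Probab. Theory Related Fields} 157 (2013).
\bibitem{BHT} N.~Berestycki, J.~Hermon and L.~Teyssier, On the universality of fluctuations for the cover time, arXiv:2202.02255.
\bibitem{Bob} S.~G.~Bobkov, A note on the distributions of the maximum of linear Bernoulli processes, \emph{Electron. Commun. Probab.} 13 (2008).
\bibitem{BS} R.~Boppana and J.~Spencer, A useful elementary correlation inequality, \emph{J. Combin. Theory Ser. A} 50 (1989).
\bibitem{BLM} S.~Boucheron, G.~Lugosi and P.~Massart, \emph{Concentration Inequalities}, Oxford University Press, 2013.
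\bibitem{CCK} V.~Chernozhukov, D.~Chetverikov and K.~Kato, Detailed proof of Nazarov's inequality, arXiv:1711.10696.
\bibitem{CLS} A.~Cortines, O.~Louidor and S.~Saglietti, A scaling limit for the cover time of the binary tree, \emph{Adv. Math.} 391 (2021).
\bibitem{DRZtree} A.~Dembo, J.~Rosen and O.~Zeitouni, Limit law for the cover time of a random walk on a binary tree, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021).
\bibitem{DRZ} A.~Dembo, J.~Rosen and O.~Zeitouni, Limit law for Brownian cover time of the two dimensional torus, arXiv:2610.03555.
\bibitem{Ding} J.~Ding, Asymptotics of cover times via Gaussian free fields: bounded-degree graphs and general trees, \emph{Ann. Probab.} 42 (2014).
\bibitem{DLP} J.~Ding, J.~R.~Lee and Y.~Peres, Cover times, blanket times, and majorizing measures, \emph{Ann. of Math.} 175 (2012).
\bibitem{Ehr} A.~Ehrhard, Sym\'etrisation dans l'espace de Gauss, \emph{Math. Scand.} 53 (1983).
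\bibitem{EKMRS} N.~Eisenbaum, H.~Kaspi, M.~B.~Marcus, J.~Rosen and Z.~Shi, A Ray--Knight theorem for symmetric Markov processes, \emph{Ann. Probab.} 28 (2000).
\bibitem{Fei} U.~Feige, A tight lower bound on the cover time for random walks on graphs, \emph{Random Structures Algorithms} 6 (1995).
\bibitem{HK} L.~Hartung and A.~Klippel, Second-order cover time of random regular graphs, arXiv:2610.26363.
\bibitem{Her} J.~Hermon, A spectral characterization for concentration of the cover time, arXiv:1809.00145.
\bibitem{LP} G.~Last and M.~Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.
\bibitem{LeJ} Y.~Le Jan, \emph{Markov Paths, Loops and Fields}, Lecture Notes in Math. 2026, Springer, 2011.
\bibitem{LS} O.~Louidor and S.~Saglietti, A limit in law for the cover time and last visited vertex of wired planar domains, arXiv:2602.21277.
\bibitem{Lupu} T.~Lupu, From loop clusters and random interlacements to the free field, \emph{Ann. Probab.} 44 (2016).
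\bibitem{LST} T.~Lupu, C.~Sabot and P.~Tarr\`es, Inverting the coupling of the signed Gaussian free field with a loop-soup, \emph{Electron. J. Probab.} 24 (2019).
\bibitem{Mat} P.~Matthews, Covering problems for Markov chains, \emph{Ann. Probab.} 16 (1988).
\bibitem{Wer} W.~Werner, On the spatial Markov property of soups of unoriented and oriented loops, \emph{S\'eminaire de Probabilit\'es XLVIII}, Springer, 2016.
\bibitem{Zhai} A.~Zhai, Exponential concentration of cover times, \emph{Electron. J. Probab.} 23 (2018).
\bibitem{Zhou} Y.~Zhou, A limit law for the cover time of the two-dimensional discrete torus, arXiv:2610.01852.
\end{thebibliography}

\end{document}
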